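# All-Loop Master Integrals for $q\bar q\to VV$: the Ladder Topologies

Claude

*Autonomous unpublished manuscript*

**Abstract.** The planar two-loop master integrals for vector boson pair production are subtopologies of massless ladder graphs with two off-shell legs. We treat these ladders with any number of loops. For two or three off-shell legs, in any position and with arbitrary virtualities, we prove that every order of the $\epsilon$-expansion is a combination of generalized harmonic polylogarithms. The alphabet is finite and independent of the loop number. For two off-shell legs it has 13 letters if both sit at the same end of the ladder, and otherwise at most 28 letters with two square roots. The derivation rests on a change of variables that turns the parametric integrand into a product over the edges of an auxiliary graph.

## 1 Introduction

Measurements of vector boson pairs at the LHC test the gauge couplings of the electroweak theory and constrain backgrounds to Higgs production. Their interpretation requires QCD corrections of high order. The virtual part of these corrections involves four-point integrals with massless propagators and two off-shell legs.

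These integrals have been computed one loop order at a time. Gehrmann, Tancredi and Weihs [1] expressed the planar two-loop master integrals for equal masses through generalized harmonic polylogarithms (GHPLs), up to weight four. The non-planar and unequal-mass cases followed [2,3]. At three loops, GHPL results exist for some planar families [4,5]. Canko and Pozzoli [6] derived differential equations for all planar families and solved them by series expansion. They found square roots absent at two loops, also in one of the ladders, which raises the question whether the alphabet keeps growing. The ladder with three off-shell legs has been treated at two loops [7], and a four-loop ladder with one off-shell leg was evaluated recently [8].

Much less is known for arbitrary loop number. The formula of Usyukina and Davydychev [9] applies to the fully off-shell scalar ladder in exactly four dimensions. In dimensional regularization, the closest earlier result is due to Panzer [10]: ladders and their subtopologies evaluate to GHPLs if both legs at one end are light-like. This covers one of the three ladders of vector boson pair production.

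In this paper we require only one light-like leg. For any loop number, any integer propagator powers and any order in $\epsilon$, we show the following.

1. Ladders with three off-shell legs evaluate to GHPLs. Their alphabet is independent of the loop number and contains at most seven square roots.
2. In Panzer's configuration, the 13 letters known from three loops suffice at all loop orders.
3. The other two ladders with two off-shell legs evaluate to GHPLs with a common alphabet of 28 letters. It contains two square roots, one of which is a new three-loop root of [6].

Section 2 sets up the notation and a parametric representation, and section 3 collects the tools for iterated integrals. The general ladder is treated in section 4 and the vector boson kinematics in sections 5 and 6. Section 7 compares with known results, and section 8 concludes.

## 2 Definitions, Notation and Method

We write the external momenta as $p_1=B-A$, $p_2=C-B$, $p_3=D-C$, $p_4=A-D$. With Euclidean sign conventions, the invariants are
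$$s=(A-C)^2,\qquad t=(B-D)^2,\qquad m_j=p_j^2 .$$
We set $s=1$ and work at $t>0$, $m_j\ge0$. Analytic continuation to the physical region does not change the alphabets.

The $L$-loop ladder is
$$
\mathcal I=\int\prod_{i=1}^L\frac{d^dk_i}{\pi^{d/2}}\,\frac1{[(k_i-A)^2]^{a_i}[(k_i-C)^2]^{b_i}}\;\prod_{i=0}^L\frac1{[(k_i-k_{i+1})^2]^{c_i}},\tag{2.1}
$$
with $k_0=B$ and $k_{L+1}=D$. It is defined by its Schwinger representation, continued analytically in $d$ and in the indices $a_i,b_i,c_i$. We take integer indices and $d=4-2\epsilon$. Vanishing indices give the subtopologies.

### 2.1 Topologies and reduction to convergent integrals

By the symmetries of the graph, a light-like leg can always be labelled $p_3$. Two off-shell legs can be placed in three ways:

| | off-shell legs | position | two-loop sector in [1] |
|---|---|---|---|
| **Topo A1** | $p_1,p_2$ | same end | Topo A, 247 |
| **Topo A2** | $p_1,p_4$ | adjacent, opposite ends | Topo A, 446 |
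| **Topo B** | $p_2,p_4$ | non-adjacent | Topo B, 247 |

Up to crossing, every master integral of [1] belongs to one of these with $L=2$.

We use two known reductions.

- An integral with a numerator is a combination of integrals (2.1) with shifted indices and $d$ raised by even integers [12].
- Consider an integral over $\mathbb R_+^n$ of a monomial times powers of polynomials with positive coefficients, whose product has a full-dimensional Newton polytope. Near any value of the exponents, integration by parts writes it as a finite sum of absolutely convergent integrals with integer-shifted exponents [13] (see also [10,14]). For (2.1), the shifted integrals are again ladders with $d$ raised by even integers. Their coefficients are polynomial in the invariants and rational in the exponents.

It therefore suffices to study the Taylor coefficients, in all indices and in $d$, of the parametric integral at a point of absolute convergence with integer indices and even $d$. We do so from now on. No reduction to a minimal set of master integrals is needed.

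### 2.2 A parametric representation

Define
$$
\begin{aligned}
Q(k;x,y,e)&=(k-B)^2+x(k-A)^2+y(k-C)^2+e,\\
V(x,y,e)&=e(1+x+y)+m_1x+m_2y+xy .
\end{aligned}\tag{2.2}
$$
With $n=1+x+y$ and $K=(B+xA+yC)/n$, we have $Q=n(k-K)^2+V/n$. A Gaussian integration gives
$$
\int\frac{d^dk}{\pi^{d/2}}\exp\left[-\phi\, Q(k;x,y,e)-\gamma(k-k')^2\right]=\frac{\exp\left[-\phi' Q(k';x,y,e')\right]}{(n\phi+\gamma)^{d/2}},\tag{2.3}
$$
where $\phi'=\phi\gamma/(n\phi+\gamma)$ and $e'=e+\phi V(x,y,e)/\gamma$.

Let $\alpha_i,\beta_i,\gamma_i$ be the Schwinger parameters belonging to $a_i,b_i,c_i$. We integrate $k_1,\dots,k_L$ in turn, starting from $\phi_0=\gamma_0$ and $x_0=y_0=e_0=0$. At step $i$, the parameters $\alpha_i$ and $\beta_i$ increase $x$ and $y$, and (2.3) increases $e$. Writing $V_i^-=V(x_i,y_i,e_{i-1})$, $V_i^+=V(x_i,y_i,e_i)$, $\Delta x_i=x_i-x_{i-1}$ and so on, we find
$$
\alpha_i=\phi_{i-1}\Delta x_i,\qquad \beta_i=\phi_{i-1}\Delta y_i,\qquad \gamma_i=\phi_{i-1}\frac{V_i^-}{\Delta e_i},\qquad \phi_i=\phi_{i-1}\frac{V_i^-}{V_i^+}.
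$$
The factor $n\phi+\gamma$ in (2.3) equals $\phi_{i-1}V_i^+/\Delta e_i$.

This change of variables is triangular. It turns the measure $\prod d\log\alpha_i\,d\log\beta_i\,d\log\gamma_i$ into $d\log\phi_L\prod dx_i\,dy_i\,de_i/(\Delta x_i\Delta y_i\Delta e_i)$. Put $\omega_0=c_0$ and $\omega_i=\omega_{i-1}+a_i+b_i+c_i-d/2$. The powers of the $\phi_i$ combine to
$$\phi_0^{\omega_0}\prod_i\phi_{i-1}^{\omega_i-\omega_{i-1}}=\phi_L^{\omega_L}\prod_i\left(V_i^+/V_i^-\right)^{\omega_i}.$$
Integrating over $\phi_L$, we obtain
$$
\mathcal I=\frac{\Gamma(\omega_L)}{\Gamma(c_0)}\int\frac1{F^{\omega_L}}\prod_{i=1}^L
\frac{\Delta x_i^{\,a_i-1}\,\Delta y_i^{\,b_i-1}\,\Delta e_i^{\,d/2-c_i-1}}{\Gamma(a_i)\Gamma(b_i)\Gamma(c_i)}\,
\frac{(V_i^-)^{c_i-\omega_i}}{(V_i^+)^{d/2-\omega_i}}\;dx_i\,dy_i\,de_i .\tag{2.4}
$$
The domain is $\Delta x_i,\Delta y_i,\Delta e_i>0$, and
$$F=t+e_L+m_4x_L+m_3y_L .$$
Recursions of this type go back to Nakanishi [15] and to the forest functions of [10]. Here three variables per loop suffice even for non-zero $m_1,m_2$.

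### 2.3 Multiplicative variables and the auxiliary graph

We use the standard triangle variables $m_1=(1-z)(1-\bar z)$, $m_2=z\bar z$, and put $\delta=\bar z-z$. It is enough to work at $0<z<\bar z<1$ and to continue the result. Define
$$
X=\frac{x+z}{x+\bar z},\qquad Y=\frac{y+1-\bar z}{y+1-z},\qquad Z=\frac{e-\bar z(1-z)}{e-z(1-\bar z)} .\tag{2.5}
$$
Direct expansion shows that
$$
V=\frac{\delta^2\,(1-XYZ)}{(1-X)(1-Y)(1-Z)},\qquad x-x'=\frac{\delta\,(X-X')}{(1-X)(1-X')},\qquad dx=\frac{\delta\,dX}{(1-X)^2}.\tag{2.6}
$$
The last two formulas also hold for $(y,Y)$ and $(e,Z)$.

The starting values are
$$X_0=\frac z{\bar z},\qquad Y_0=\frac{1-\bar z}{1-z},\qquad Z_0=\frac1{X_0Y_0}.$$
The products of subsets of these form the set
$$\mathcal K=\{1,\;X_0^{\pm1},\;Y_0^{\pm1},\;Z_0^{\pm1}\}.\tag{2.7}$$
We have $\bar z=(1-Y_0)/(1-X_0Y_0)$ and $1-z=(1-X_0)/(1-X_0Y_0)$. Hence $X_0,Y_0$ can serve as kinematic variables. Together with the non-zero $1-\kappa$, $\kappa\in\mathcal K$, they generate the same letters as $z,\bar z,1-z,1-\bar z,\delta$.

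By (2.6), the integrand of (2.4) without $F$ is a product of powers of kinematic letters, of a monomial, and of binomials $1-u$. Here $u$ runs over the $8L$ quantities
$$
X_i,\;Y_i,\;Z_i,\quad R^X_i=\frac{X_i}{X_{i-1}},\;\;R^Y_i=\frac{Y_i}{Y_{i-1}},\;\;R^Z_i=\frac{Z_i}{Z_{i-1}},\quad T_i^-=\frac1{X_iY_iZ_{i-1}},\;\;T_i^+=\frac1{X_iY_iZ_i}.
$$
With $T_0^+=1$, they obey the $5L+1$ relations
$$
\begin{gathered}
X_{i-1}R_i^X=X_i,\qquad Y_{i-1}R_i^Y=Y_i,\qquad Z_{i-1}R_i^Z=Z_i,\\
T_{i-1}^+=T_i^-R_i^XR_i^Y,\qquad T_i^-=T_i^+R_i^Z,\qquad X_LY_LZ_LT_L^+=1 .
\end{gathered}\tag{2.8}
$$

Each $u$ occurs exactly once on a left-hand side and once on a right-hand side. The relations are therefore multiplicative conservation laws at the vertices of a directed graph $\mathcal G$, whose edges $f$ carry the quantities $u_f$. The values $X_0,Y_0,Z_0$ enter through external lines. The edges $R$ and $T$ form a spanning tree, so that $X_i,Y_i,Z_i$ play the role of independent loop momenta.

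Two degenerate cases are also needed. For $m_1=0$ we set $\bar z=1$, so that $Y_0=0$ and $Z_0=\infty$. Then
$$y_1=\frac{\delta Y_1}{1-Y_1},\qquad e_1=\frac\delta{1-Z_1},\qquad V_1^-=\frac{\delta^2X_1Y_1}{(1-X_1)(1-Y_1)} .$$
The binomials of $R_1^Y,R_1^Z,T_1^-$ are absent, and we contract these three edges. The external lines now carry $X_0=m_2$ and $Y_0Z_0=1/m_2$. For $m_2=0$ we set $z=0$ and exchange the roles of $X$ and $Y$. In both cases, if $m$ denotes the non-zero one of $m_1,m_2$,
$$\mathcal K=\{1,m,1/m\},\qquad\delta=1-m .\tag{2.9}$$

## 3 Algebraic Tools for Iterated Integrals

### 3.1 GHPLs and their integration

GHPLs are defined by
$$G(\sigma_1,\dots,\sigma_n;x)=\int_0^x\frac{dx'}{x'-\sigma_1}\,G(\sigma_2,\dots,\sigma_n;x'),\qquad G(;x)=1,$$
with the usual regularization at singular endpoints, including $x=\infty$.

Let $S$ be a finite set of letters. We write $\mathcal B(S)$ for the span of the functions $R\int W$. Here $\int W$ is the iterated integral [16] of an integrable word in the forms $d\log S$, taken from an algebraic base point. The coefficient $R$ is rational, with poles only at zeros or poles of letters. Constants are built from algebraic numbers and values of GHPLs at algebraic points, apart from Euler's constant in the prefactor of (2.4). If square roots occur, we work on the covering space on which they are single-valued.

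For polynomial letters, integration along a straight line expresses every element of $\mathcal B(S)$ through GHPLs.

We use the following standard result [10,11]. Let the letters be polynomials in $x$, and let $\Sigma$ consist of $0$ and their roots. Consider a convergent integral of an element of $\mathcal B(S)$ over $x$, between two points of $\Sigma\cup\{\infty\}$. It is a sum of products of

- rational functions of the roots and the other variables,
- GHPLs with indices in $\Sigma$ and arguments in $\Sigma\cup\{\infty\}$,
- iterated integrals whose letters are the leading coefficients in $x$ of the letters in $S$.

It belongs to $\mathcal B(S')$, where $S'$ consists of these leading coefficients and the differences of elements of $\Sigma$. In particular, $S'$ is rational if all letters are at most linear in $x$.

### 3.2 Removing spurious letters

Iterating $S\to S'$ produces many letters that cancel in the result. As in the work of Brown [11], we discard them by locating the singularities independently. We need the following statement.

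*Let $g\in\mathcal B(S)$, and suppose that every branch of $g$ is holomorphic at the generic points of a hypersurface $H$. Then $g$ can be written with coefficients that have no pole on $H$, and with letters that have no zero or pole on $H$. These letters are products of powers of the old ones.*

To prove it, choose multiplicatively independent letters and write $g=\sum_WR_W\int W$. Let $n$ be the highest weight. For a loop $\ell$, let $\mathrm{Var}_\ell$ be the change under continuation along $\ell$, divided by $2\pi i$. Each variation lowers the weight, and with the appropriate ordering
$$
\mathrm{Var}_{\ell_1}\cdots\mathrm{Var}_{\ell_n}\,g=\sum_{W=(W_1,\dots,W_n)}R_W\prod_{j=1}^n\frac1{2\pi i}\oint_{\ell_j}d\log W_j .\tag{3.1}
$$

The left-hand side is a combination of branches of $g$, so it has no pole on $H$. Winding numbers separate independent letters, so the same holds for each $R_W$ of weight $n$.

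The left-hand side also vanishes if some $\ell_j$ is a small loop around a component of $H$. For such a loop, the winding number of a letter is its order of vanishing. Each entry of the weight-$n$ part therefore involves only combinations of letters of order zero on $H$.

The integrability conditions do not mix weights. The weight-$n$ part is thus itself an element of $\mathcal B(S)$, with all branches holomorphic on $H$. We subtract it and conclude by induction on $n$.

## 4 The General Ladder

We integrate (2.4) in the order
$$x_1,y_1,e_1,\;\dots,\;x_{L-1},y_{L-1},e_{L-1},\;y_L .\tag{4.1}$$
Since $m_3=0$, the factor $F$ depends on none of these variables, and we set it aside.

### 4.1 Differential equations

Fix a stage of (4.1). We call *external* the kinematic variables $X_0,Y_0$ (or $m$) and those $X_i,Y_i,Z_i$ that are not yet integrated. Cutting the edges of the latter turns them into external lines. The remaining graph $\mathcal G'$ contains the spanning tree, so it is connected.

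For a set $P$ of vertices, let $\partial P$ be the set of edges of $\mathcal G'$ with exactly one end in $P$. Multiplying the conservation laws of $P$ gives
$$\prod_{f\in\partial P}u_f^{\pm1}=q_P .\tag{4.2}$$
Here $q_P$ is an element of $\mathcal K$ times a product of external $X_i,Y_i,Z_i$ with $i\ge1$, each with exponent $0$ or $\pm1$. Define
$$S=\{U,\;1-U,\;1-\kappa,\;1-q_P\},\tag{4.3}$$
where $U$ runs over the external variables, $\kappa\in\mathcal K$, and entries that vanish identically are dropped.

We claim that the partial integral can be continued along every path that avoids the zeros and poles of $S$. The argument is a multiplicative version of Aomoto's treatment of hyperplane arrangements [17].

**The integrals.** Let $\Omega$ be the integrand of (2.4) without $F$, with an independent exponent for each factor. The domain is bounded except at the last stage of (4.1), where we include an extra factor $(y_L+1-z)^{-\lambda_\infty}$. We denote all exponents by $\lambda$. For now we take them large, and $\lambda_\infty$ much larger, so that no boundary terms arise. By (2.6),
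$$\Omega=\Omega_0\prod_{f\in\mathcal G'}(1-u_f)^{\nu_f}\prod_{U\ \text{integrated}}U^{\mu_U}\frac{dU}U .\tag{4.4}$$
Here $\Omega_0$ is a product of powers of letters in $S$, and all exponents are affine in $\lambda$. We use only logarithmic derivatives of (4.4), so the choice of branches is irrelevant.

Put $h_f=u_f/(1-u_f)$. In the variables $x_i,y_i,e_i$, the denominator of $h_f$ is $\delta$, or $\delta$ times a factor of $\Omega$. Inserting $h_f$ therefore creates no new singularity. Call a set $E$ of edges *admissible* if $\mathcal G'\setminus E$ is connected, and define
$$J_E=\int\Omega\,h_E,\qquad h_E=\prod_{f\in E}h_f .$$
The partial integral is $J_\emptyset$.

**The derivatives.** Let $\theta=U\partial/\partial U$ for an external variable $U$. Varying $U$ changes the flow through the external lines. Since $\mathcal G'\setminus E$ is connected, we can route this change through edges outside $E$. This defines a vector field
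$$\mathcal D=\theta+\sum_{U'\ \text{integrated}}n_{U'}\,U'\frac\partial{\partial U'}$$
for which all $n_f=\mathcal D\log u_f$ are constants, and $n_f=0$ for $f\in E$.

In the variables $x_i,y_i,e_i$, the coefficients of $\mathcal D$ are polynomials. The terms acting on integration variables are total derivatives and integrate to zero. Hence
$$\theta J_E=\Big(\theta\log\Omega_0+\sum_{U'}n_{U'}\mu_{U'}\Big)J_E-\sum_{f\notin E}n_f\,\nu_f\int\Omega\,h_E\,h_f .\tag{4.5}$$

**Closure.** If $E\cup\{f\}$ is admissible, the last integral is $J_{E\cup\{f\}}$. Otherwise, removing $f$ splits $\mathcal G'\setminus E$ into two connected pieces. Let $P$ be the vertex set of one of them. Then $f\in\partial P\subset E\cup\{f\}$, and (4.2) gives $n_f=\pm\theta\log q_P$. If $q_P=1$ identically, the term is absent.

If $q_P\ne1$, put $\tilde h_{f'}=u_{f'}^{\pm1}/(1-u_{f'}^{\pm1})$ with the signs of (4.2). This equals $h_{f'}$ or $-1-h_{f'}$. Equation (4.2) reads $\prod\tilde h_{f'}=q_P\prod(1+\tilde h_{f'})$, so that
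$$\prod_{f'\in\partial P}\tilde h_{f'}=\frac{q_P}{1-q_P}\sum_{E'\subsetneq\partial P}\;\prod_{f'\in E'}\tilde h_{f'} .\tag{4.6}$$
Thus $h_Eh_f$ is a combination of products from which at least one edge of $\partial P$ is missing. Any such edge reconnects the two pieces, so these products belong to admissible sets.

The $J_E$ therefore obey a closed linear system. Its coefficients are affine in $\lambda$ and have poles only on $S$. A solution continues along any path avoiding these poles, and the matrix that transports it is entire in $\lambda$.

**Return to the physical exponents.** Integrals of powers of polynomials over semi-algebraic domains are meromorphic in the exponents, and their domain of absolute convergence is open and convex. This follows from resolution of singularities [18]. The transport formula therefore holds for all $\lambda$, as an identity of meromorphic functions.

Expand it along a generic line through the physical point. Each Laurent coefficient of $J_\emptyset$ then continues along the same paths. By Fubini's theorem, $J_\emptyset$ converges at the physical point for almost all real values of the external variables. For these values, its Taylor coefficients are fixed linear combinations of the coefficients along finitely many generic lines. This proves the claim.

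### 4.2 Integration of the inner loops

We now show that, at each stage of (4.1), every Taylor coefficient lies in $\mathcal B(S)$, with $S$ the set (4.3) of that stage. The statement is meant locally, near any generic real point.

Before the first integration it is clear: the coefficient is a rational function times a polynomial in logarithms of letters. Suppose that it holds at some stage. Every letter of (4.3) is at most linear in the next variable, after clearing denominators. The limits of integration are roots of letters or $\infty$. We split the range at the real roots and apply section 3.1. The result lies in $\mathcal B(S')$ for some rational alphabet $S'$.

By section 4.1, no branch of the result is singular outside the set (4.3) of the new stage. Section 3.2 removes all other letters, which completes the induction.

After the last step, only $x=x_L$ and $e=e_L$ remain. Replacing $P$ by its complement inverts $q_P$, so we may assume that $P$ does not contain the last vertex of (2.8). The lines $X=X_L$ and $Z=Z_L$ can then only leave $P$, so they never occur in $q_P$ with opposite exponents. Every Taylor coefficient of the ladder is therefore a sum of integrals
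$$\int_0^\infty dx\int_0^\infty de\;\rho(x,e)\,\frac{\log^jF}{F^k},\qquad F=t+e+m_4x,\tag{4.7}$$
where, apart from the kinematic letters of section 2.3, $\rho$ has the alphabet
$$\{X,\;Z,\;X-\kappa,\;Z-\kappa,\;XZ-\kappa\;:\;\kappa\in\mathcal K\}.\tag{4.8}$$
This set does not depend on $L$.

### 4.3 GHPLs for three off-shell legs

In the $(x,e)$ plane, the curves $X=\kappa$ and $Z=\kappa$ are the lines
$$x=x(\kappa)=\frac\delta{1-\kappa}-\bar z,\qquad e=e(\kappa)=\frac\delta{1-\kappa}+z(1-\bar z).$$
The curve $XZ=1$ is the line $x+e+m_2=0$. For $\kappa\ne1$, the curve $XZ=\kappa$ is $V=0$ at $Y=1/\kappa$. This is the hyperbola
$$(x+1+y)(e+m_1+y)=(y+1-z)(y+1-\bar z),$$
where $y$ takes the six values
$$y\in\{0,\;-1,\;-m_1,\;m_2-1,\;m_2-m_1,\;m_2-m_1-1\}.$$
It meets $F=0$ at $x_y^\pm=-1-y+(-\tau_y\pm r_y)/(2m_4)$, with
$$\tau_y=t-m_1-y-m_4(1+y),\qquad r_y^2=\tau_y^2-4m_4\left[y^2+(1+m_1-m_2)y+m_1\right].\tag{4.9}$$

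All letters in (4.7), including $F$, are linear in $e$. After the $e$-integration, the roots in $x$ come from the vertical lines, the vertical asymptotes, and the intersections of two curves. Two of the curves (4.8) meet only where $X$ is $0$, $\infty$ or a ratio of elements of $\mathcal K$. The roots are thus the finite elements of
$$
\Sigma=\big\{x(0),\,x(\infty),\,x(\kappa/\kappa')\big\}\cup\Big\{-\frac{t+e(0)}{m_4},\,-\frac{t+e(\infty)}{m_4},\,-\frac{t+e(\kappa)}{m_4}\Big\}\cup\Big\{\frac{t-m_2}{1-m_4},\;x_y^\pm\Big\},\tag{4.10}
$$
with $\kappa,\kappa'\in\mathcal K$. The leading coefficients in $x$ are products of powers of
$$m_4,\quad1-m_4,\quad\kappa,\quad\kappa-\kappa' .\tag{4.11}$$
Since $x$ is the last variable, the square roots in (4.10) cause no difficulty. Section 3.1 gives our first result.

**Result 1.** *Let $m_3=0$. For every $L$, all integer indices and any numerator, each Laurent coefficient of the ladder is a finite sum of products of a rational function of $z,\bar z,t,m_4,r_y$, of GHPLs with indices in $\Sigma$ and arguments in $\Sigma\cup\{\infty\}$, and of $t$-independent GHPLs with the letters (4.11). The alphabet consists of (4.11) and the differences of elements of $\Sigma$. It is independent of $L$, and its only square roots in the invariants are $\delta$ and the six $r_y$.*

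The same derivation applies in the degenerate cases (2.9).

## 5 Topo A1

For $m_3=m_4=0$, the factor $F$ is also a binomial. If $Z_*$ is the value of $Z$ at $e=-t$, then
$$F=t+e_L=\frac{\delta\,(Z_L-Z_*)}{(1-Z_L)(1-Z_*)} .$$
We insert a vertex on the edge $Z_L$, at which an external line $Z_*$ leaves the graph. The new edge carries $Z_L/Z_*$, and $Z_*$ enters again at the last vertex.

Sections 4.1 and 4.2 now apply to all $3L$ integrations, with $F$ included in $\Omega$ and $Z_*$ as a further external variable. Boundary terms at $e_L\to\infty$ are suppressed by the power of $F$, and those at $x_L\to\infty$ by an extra power of $x_L+\bar z$.

At the end, each $q_P$ is $\kappa$ or $\kappa Z_*^{\pm1}$. The $t$-dependent letters are therefore $t+e(\kappa)$, for $\kappa=0,\infty$ and the six elements $\kappa\neq1$ of $\mathcal K$. Evaluating them gives the second result.

**Result 2.** *At every loop order, all Laurent coefficients in Topo A1 lie in $\mathcal B(S_1)$, with*
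$$
\begin{aligned}
S_1=\{&z,\;\bar z,\;1-z,\;1-\bar z,\;z-\bar z,\;t,\;t-m_1,\;t-m_2,\;1+t-m_1,\;1+t-m_2,\\
&1+t-m_1-m_2,\;t+z(1-\bar z),\;t+\bar z(1-z)\}.
\end{aligned}\tag{5.1}
$$

That this topology evaluates to GHPLs is Panzer's theorem [10]. We include it because (5.1) is the exact alphabet, as section 7 shows.

## 6 Topo A2 and Topo B

### 6.1 GHPLs as functions of $(\tau,m,w)$

Both topologies fall under (2.9). We put $w=m_4$, $\eta=e-1$, and
$$
\begin{aligned}
&\text{Topo A2:}&&m=m_1,&&\xi=x-m,&&\tau=1+t+mw,\\
&\text{Topo B:}&&m=m_2,&&\xi=x,&&\tau=1+t .
\end{aligned}\tag{6.1}
$$
In these variables the two cases take the same form:
$$X=\frac{\xi+m}{\xi+1},\qquad Z=\frac{\eta+m}{\eta+1},\qquad F=\tau+\eta+w\xi .$$

Let $N=\{0,-1,-m,-1-m\}$. The curves (4.8) are the lines $\xi\in N$, $\eta\in N$ and $\xi+\eta+1+m=0$, together with the hyperbolas
$$\xi\eta=m,\qquad(\xi+1+m)(\eta+1+m)=m .\tag{6.2}$$
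Define
$$\tau_1=\tau,\qquad\tau_2=(1+m)(1+w)-\tau,\qquad r_j=\sqrt{\tau_j^2-4mw},\qquad\xi_j^\pm=\frac{-\tau_j\pm r_j}{2w}.\tag{6.3}$$
The reflection $(\xi,\eta)\to(-1-m-\xi,\,-1-m-\eta)$ preserves the set of lines. It exchanges the two hyperbolas and replaces $\tau_1$ by $\tau_2$ in the equation $F=0$.

By section 4.3, all Laurent coefficients are GHPLs. In the variable $\xi$, the index set has the 15 elements
$$
\Sigma=N\cup\Big\{-\frac m{1+m},\,-\frac{1+m+m^2}{1+m}\Big\}\cup\Big\{-\frac{\tau+\eta_0}w:\eta_0\in N\Big\}\cup\Big\{\frac{\tau-1-m}{1-w},\;\xi_1^\pm,\;-1-m-\xi_2^\pm\Big\}.\tag{6.4}
$$
The letters (4.11) reduce to $m$, $1\pm m$, $w$ and $1-w$.

### 6.2 The alphabet

Many differences of elements of (6.4) are spurious. We remove them by also integrating the ladder from its other end. Comparing orders of integration in this way follows [11].

**Singular surfaces.** The letters found so far have zeros or poles only on surfaces of three kinds:

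- (a) $m=0$, $w=0$, $w=1$, or $m$ a root of unity;
- (b) $r_1^2=0$ or $r_2^2=0$, where $F=0$ touches a hyperbola;
- (c) $\tau+\eta_0+w\xi_0=0$, where $F=0$ passes through a finite point $(\xi_0,\eta_0)$ at which $X$ and $Z$ are each $0$, $\infty$ or a power of $m$.

Indeed, away from (a) and (b), two elements of (6.4) coincide only if $F=0$ passes through the intersection of two curves on which $X$, $Z$ or $XZ$ takes such a value.

The exchange $B\leftrightarrow D$ maps Topo A2 to itself. Combined with $A\leftrightarrow C$, it maps Topo B to itself. In both cases it permutes the indices, exchanges $m$ and $w$, and fixes $\tau$, $r_1$ and $r_2$. A true singularity must therefore also occur in the list with $m\leftrightarrow w$.

From (a), this leaves the surfaces on which $m$ or $w$ equals $0$ or $1$. In (c), $\xi_0$ and $\eta_0$ depend only on $m$. Each equals $-m$, $-1$, or $(1-m)/(1-m^k)-1$ with $k\ne0$. Every surface of the exchanged list (c) gives $\tau$ as an affine function of $m$. Hence $\xi_0$ and $\eta_0$ must be affine in $m$, which forces $k=\pm1$ and $\xi_0,\eta_0\in N$. Sixteen surfaces remain.

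**Letters.** By section 3.2, we may keep only those combinations of letters that have no zero or pole outside the remaining surfaces. We sort them by their parity under $r_1\to-r_1$ and $r_2\to-r_2$.

*Even letters* are rational, so they are generated by the equations of these surfaces.

*Letters odd in $r_1$ alone* are generated by the ratios $g(Q_+)/g(Q_-)$. Here $Q_\pm=(\xi_1^\pm,m/\xi_1^\pm)$ are the points where $F=0$ meets the first hyperbola, and $g$ is the equation of one of the other curves that define (6.4). On the hyperbola, $g$ is a rational function of $\xi$ whose zeros and poles have $X$ equal to $0$, $\infty$ or a power of $m$. The ratios are thus products of powers of
$$\frac{\xi_1^+-a}{\xi_1^--a},\qquad\text{where}\qquad w(\xi_1^+-a)(\xi_1^--a)=wa^2+\tau a+m$$
and $a$ is rational in $m$. For $a\ne0$, this ratio has a zero and a pole above the surface $\tau+m/a+wa=0$, and no ratio with another value of $a$ does. That surface is allowed only if both $a$ and $m/a$ lie in $N$. This leaves $a\in\{0,-1,-m\}$.

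*Letters odd in $r_2$ alone* follow from the reflection of section 6.1.

*Letters odd in both roots* can only be powers of the cross-ratio of $\xi_1^\pm$ and $-1-m-\xi_2^\pm$. At $m=-1$ the hyperbolas (6.2) coincide, so this cross-ratio has a zero or a pole there. It is therefore excluded.

**Result 3.** *At every loop order, all Laurent coefficients in Topo A2 and Topo B are combinations of GHPLs and lie in $\mathcal B(S_2)$. In the variables (6.1) and (6.3), $S_2$ consists of the 28 letters*
$$
\begin{gathered}
m,\quad w,\quad1-m,\quad1-w,\quad r_1^2,\quad r_2^2,\\[2pt]
\tau-n_0-n_1m-n_2w-n_3mw,\qquad n_0,n_1,n_2,n_3\in\{0,1\},\\[2pt]
\frac{\tau_j-2b-r_j}{\tau_j-2b+r_j},\qquad j=1,2,\quad b\in\{0,\,w,\,mw\}.
\end{gathered}\tag{6.5}
$$

No letter of (5.1) or (6.5) vanishes identically for equal virtualities. Results 2 and 3 therefore hold for the kinematics of [1] as well.

### 6.3 A two-loop example: sector 213

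The integral $\mathcal I^{(B)}_{213,1}$ required separate treatment in [1]. It belongs to Topo B, with $L=2$, $a_1=b_2=0$ and all other indices equal to one, and it is finite at $d=4$.

A vanishing index turns the corresponding factor of (2.4) into a delta function, so that $x_1=0$ and $y_1=y_2=y$. All $\omega_i$ equal one, and
$$\mathcal I=\int_0^\infty\!\!\int_0^\infty\frac{\rho(x,e)\,dx\,de}{t+e+wx},\qquad\rho=\int_0^\infty dy\int_0^e\frac{de'}{V(0,y,e')\,V(x,y,e)} .$$
Integrating over $e'$ and substituting $v=e(1+y)/y$ gives
$$\rho=\int_e^\infty\frac{dv}v\,\frac{\log(1+v/m)}{(1+x)v-(xe-x-m)} .\tag{6.6}$$

This is a function of weight two divided by $xe-x-m=\xi\eta-m$. Its letters are
$$m,\quad x,\quad1+x,\quad e,\quad e+m,\quad e-1+m,\quad x+e+m,\quad xe-x-m,$$
all of which are contained in (4.8) and the kinematic letters. The denominator is the first hyperbola in (6.2), which accounts for the prefactor $1/r_1$ found in [1].

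## 7 Checks on the results

All checks in this section are analytic.

**Normalization.** At $t=m=w=1$, the integral of section 6.3 is the two-loop massless propagator with five lines. Integrating over $x$ first and using Landen's identity, we find
$$
\mathcal I=\int_0^\infty\frac{dv}v\log(1+v)\int_0^v\frac{de}{e(v-e)}\log\frac{(1+e)(1+v-e)}{1+v}=\int_0^\infty\frac{\log^3(1+v)}{v^2}\,dv=6\zeta_3,
$$
which is the known value.

**Topo A1.** We mark variables of other papers by a hat. For those of [5], set
$$z=\frac{\hat x}{1+\hat x},\qquad\bar z=\frac{\hat x\hat y}{1+\hat x\hat y},\qquad t=-\frac{\hat x\hat z}{(1+\hat x)(1+\hat x\hat y)} .$$
Then (5.1) becomes the first 13 letters of eq. (3.8) in [5], which is the alphabet found there for the three-loop ladder. Result 2 is therefore sharp.

**Topo B.** The variables of [1] correspond to $m=w=1/\hat y$ and $t=\hat z/\hat y$. The letters $m$, $1-m$, $\tau-1$, $\tau-1-m$, $\tau-m-w$ and $\tau-1-mw$ give the two-loop letters
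$$\hat y,\quad 1-\hat y,\quad\hat z,\quad1-\hat z,\quad2-\hat y-\hat z,\quad1-\hat y\hat z .$$
Moreover $r_1^2\propto(2-\hat y-\hat z)(2+\hat y+\hat z)$, as in [1].

For the second root we restore $s$ and write $u=m_2+m_4-s-t$. Then
$$s^4r_2^2=\big(m_2m_4+s(s+u)\big)^2-4m_2m_4s^2 .$$
With $s=s_{13}$ and $u=s_{12}$, this is the square of the root $r_2$ in eq. (3.15) of [6], which first appears at three loops. Results 2 and 3 imply that the other three new roots of [6] occur in no ladder at any loop order.

**Topo A2.** The variables of [1] correspond to $m=w=1/\hat z$ and $t=(1+\hat x)^2/(\hat x\hat z)$. The letters $\tau-m-w$, $\tau-m-mw$ and $\tau-1-m$ reproduce
$$(\hat z+\hat x)(1+\hat x\hat z),\qquad1+\hat x+\hat x^2+\hat x\hat z,\qquad\hat x+\hat z(1+\hat x+\hat x^2),$$
in agreement with [1,4]. Here $r_2^2=t(t-4m)$ is the threshold root. The root $r_1$ is not needed in this topology through three loops [4,6].

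**Three off-shell legs.** After relabelling the legs, the four square roots of the two-loop calculation [7] are $\delta$ and the roots (4.9) with $y=0,-1,-m_1$.

## 8 Conclusions

We have shown that massless ladders with two or three off-shell legs evaluate to GHPLs, at every loop order and to all orders in $\epsilon$. This includes all subtopologies and numerators. It extends the polylogarithmic form of the planar two-loop integrals of [1] to any number of loops, and the theorem of [10] from two light-like legs at one end to a single light-like leg. The growth of the alphabet seen at three loops is bounded for ladders: the sets (5.1) and (6.5) suffice at all orders.

The derivation gives an integration procedure based on (2.4), (2.5) and the order (4.1). We have not used it to tabulate multi-loop expansions. The alphabets of Results 1 and 3 are upper bounds, and we do not claim that every letter occurs. In particular, it is open whether $r_1$ appears in Topo A2 beyond three loops.

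Graphs that are not ladders, such as the tennis-court and non-planar families, are not covered. For four off-shell legs, section 4.2 still performs all integrations except those over $x_L,y_L,e_L$. Whether these last three lead to GHPLs remains open.
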